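# Arnold tongues, strange attractors and infinite multistability in two coupled FitzHugh–Nagumo oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations on two identical, unidirectionally coupled FitzHugh–Nagumo oscillators have shown three levels of a Stern–Brocot tree of Arnold tongues, saddle-node curves joining the tongues to a chaotic region, and coexisting attractors. We prove stronger forms of these observations for every value $0<b<1/2$ of the recovery parameter. For all but countably many values $c>\sqrt b$ of the time-scale parameter, every rational in an interval has a tongue of positive width, and the interval exhausts $(0,1)$ as $c\to\infty$. For every large $c$, we follow the saddle-node boundaries of a family of primary tongues from the Neimark–Sacker line into a chaotic region. There, strange attractors occur for a set of couplings of positive measure, and infinitely many stable periodic orbits coexist for a locally residual set. For bidirectional coupling, we prove that the two identical cells can lock stably in every rational ratio. No computer assistance is used.

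## 1 Introduction

The FitzHugh–Nagumo (FHN) equations [1,2] describe a neuron by a voltage $x$ and a recovery variable $y$:

$$\dot x=c\left(y+x-\tfrac13x^3\right),\qquad \dot y=-\tfrac1c(x-a+by).\tag{1}$$

One cell is a planar system, so frequency locking and chaos require an input or a second cell. Campbell and Waite [3] studied multistability in a pair of cells coupled through their voltages.

Hoff, dos Santos, Manchein and Albuquerque [4] charted this pair numerically around $(a,b,c)=(0.7,0.4,2)$. For unidirectional coupling they found Arnold tongues whose periods follow three levels of a Stern–Brocot tree, a pattern also reported in [5]. They continued saddle-node curves from the chaotic region towards the tongues, and they found a periodic and a chaotic attractor at the same parameter values. For bidirectional coupling their diagrams showed no tongues. Further numerical studies of coupled pairs include [6,7].

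Analytical work on FHN pairs has dealt with canards, mixed-mode oscillations, synchrony and conditions for phase locking [8–10]. Chaos has been proved for other diffusively coupled systems by unfolding nilpotent equilibria [11,12], and for externally forced relaxation oscillators [13,14]. The work closest to ours in method is that of Burke et al. [15], who located the folds of maximal canards of the forced van der Pol equation by a Gaussian Melnikov integral, and that of Wang and Ott [16], who obtained strange attractors from the return map of a forced homoclinic loop. In the network of [4] the forcing cannot be chosen freely, because it is produced by a cell with the same parameters as the driven one. We know of no earlier proof that this network has the full tree of tongues or a strange attractor.

Here we prove three results. Theorem 1 gives all levels of the tree. Theorem 2 connects primary tongues to strange attractors and raises the number of coexisting attractors to infinity. Theorem 3 shows that every locking ratio also occurs under bidirectional coupling.

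Section 2 introduces the networks and their integrable limit. Section 3 states and proves the theorems, and Section 4 discusses their scope.

## 2 FitzHugh–Nagumo network models

Both networks have the form

$$\dot x_i=c\left(y_i+x_i-\tfrac13x_i^3\right)+\gamma_i(x_i-x_j),\qquad \dot y_i=-\tfrac1c(x_i-a+by_i),\tag{2}$$

where $\{i,j\}=\{1,2\}$. The coupling is *unidirectional* if $(\gamma_1,\gamma_2)=(\gamma,0)$, in which case cell 2 is the master and cell 1 the slave. It is *bidirectional* if $\gamma_1=\gamma_2=\gamma$.

Throughout, $b\in(0,1/2)$ is fixed and $c>\sqrt b$. An isolated cell has one equilibrium, which undergoes a Hopf bifurcation at

$$a_H(c)=(1-b)x_*+\tfrac b3x_*^3,\qquad x_*=\sqrt{1-b/c^2}.$$

Fractions are written in lowest terms. A periodic orbit has *type* $p/q$ if $x_1$ has $p$ maxima and $x_2$ has $q$ maxima in one least period. "Stable" means asymptotically stable.

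### 2.1 The integrable limit

We use the standard scaling at a canard point [17]:

$$\varepsilon=\frac1c,\quad x_i=1+\varepsilon U_i,\quad y_i=-\tfrac23+\varepsilon^2Y_i,\quad a=1-\tfrac{2b}3-\tfrac{\varepsilon^2}2(b+\mu),\quad \gamma_i=\varepsilon g_i,\tag{3}$$

and we write $\gamma=\varepsilon g$. System (2) becomes exactly

$$\begin{aligned}\dot U_i&=Y_i-U_i^2+\varepsilon\left[-\tfrac13U_i^3+g_i(U_i-U_j)\right],\\ \dot Y_i&=-U_i-\varepsilon\left[\tfrac12(b+\mu)+bY_i\right].\end{aligned}\tag{4}$$

At $\varepsilon=0$ each cell conserves $H=e^{-2Y}(Y-U^2+\frac12)$. Where $H>0$, put $w=\log(2Y-2U^2+1)$ and $E=-\log 2H$. Then

$$\dot w=-2U,\qquad \ddot w=1-e^w,\qquad E=\tfrac12\dot w^2+e^w-1-w,\qquad e^{-2Y}=e^{-E-w}.$$

Each energy $E>0$ gives a closed orbit, of period $T(E)$. It meets $U=0$ at its *top*, where $Y>0$, and at its *bottom*. The function $w(t)$ is even about both.

Write $\langle\cdot\rangle$ for time averages, and define

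$$S=\langle U^2\rangle,\qquad Z=\langle e^{-w}\rangle-1,\qquad I_k=\oint e^{-2Y}U^k\,dt,\qquad R=I_4/I_2,$$

$$\kappa=\tfrac13(1-2b),\qquad \mu_*=\tfrac34\kappa,\qquad D=\mu_*-\kappa R,\qquad K=e\sqrt{2\pi}.$$

The standard Gaussian density is denoted by $G$.

**Lemma 1.** *The following hold, with asymptotic statements taken as $E\to\infty$.*

*(a) $T(0)=2\pi$ and $T'>0$. Also $T=\sqrt{8E}+O(1)$, $T'=\sqrt{2/E}+O(1/E)$ and $S\sim E/6$.*

*(b) $R(0)=0$, $R'>0$ and $R\to3/4$. Also $TZ=e^E\big(K+O(e^{-E/2})\big)$ and $ZD\sim3\kappa S$.*

*(c) Put the bottom at $t=0$. For $|t|\le\sqrt E$, we have $(U,Y)=(-t/2,\ t^2/4-1/2)+O(Ee^{-E/2})$. For $\sqrt E\le|t|\le T/2$, we have $e^{-2Y}=O(e^{-E/2})$.*

*(d) Put the top at $t=0$. Then $\varrho=e^w/T$ is an even probability density on $|t|\le T/2$, with $\varrho\le CTe^{-T|t|/7}+e^{-E/2}$. Its variance is asymptotic to $4\pi^2/(3T^2)$, and its fourth moment is $O(T^{-4})$.*

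*Proof.* (a) Schaaf's criterion [18] gives $T'>0$ for $\ddot w+f(w)=0$ when $f'>0$ and $5f''^2>3f'f'''$. It applies to $f=e^w-1$.

Let $L(v)$ be the length of the interval $[w_-,w_+]=\{e^w-1-w\le v\}$. Then $L'=(e^{w_+}-1)^{-1}+(1-e^{w_-})^{-1}$, so $|L'-1|+v|L''|\le Cv^{-1/2}$. The estimates of $T$ and $T'$ follow from

$$T=\sqrt{2E}\int_0^1L'(Es)(1-s)^{-1/2}ds.$$

The area $\mathcal A=\oint\dot w^2dt$ satisfies $\mathcal A'=T$ and $S=\mathcal A/(4\mathcal A')$. Hence $S\sim E/6$.

(b) The energy is convex in $(w,\dot w)$, so $\sqrt{\mathcal A}$ is concave by the Brunn–Minkowski inequality. Thus $S$ is strictly increasing. Green's formula, with $U\,dt=-dY$ and area element $e^{-2Y}dU\,dY=\frac14e^{-E}dE\,dt$, gives

$$I_2=\tfrac14\int_0^ET(v)e^{-v}dv,\qquad I_4=\tfrac34\int_0^ES(v)T(v)e^{-v}dv.$$

So $R$ is a weighted mean of $3S$ over $[0,E]$, which gives $R(0)=0$ and $R'>0$. Integration over the whole $(w,\dot w)$ plane gives $I_2(\infty)=K/4$ and $I_4(\infty)=3K/16$.

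Integration by parts gives $4I_2=e^{-E}\oint e^{-w}\ddot w\,dt=e^{-E}TZ$. Finally,

$$\tfrac34I_2-I_4=\tfrac34\int_E^\infty\left(S-\tfrac14\right)Te^{-v}dv\sim\tfrac34STe^{-E},$$

which is the statement about $ZD$.

(c) We have $w(0)=-E-1+O(e^{-E})$ and $\ddot w\le1$. Hence $w\le-E/2$ and $\ddot w=1+O(e^{-E/2})$ for $|t|\le\sqrt E$. Integrate twice. For larger $|t|$, use that $w$ increases with $|t|$.

(d) The density has mass one because $\langle\ddot w\rangle=0$. Put $v=\sqrt{2E}\sim T/2$. The function $\hat w(\tau)=w(\tau/v)-2\log v$ solves $\hat w''=v^{-2}-e^{\hat w}$, with $e^{\hat w(0)}\to\frac12$. So $e^{\hat w}\to\frac12\operatorname{sech}^2(\tau/2)$ locally uniformly.

From $|\tau|=1$ until $w=-E/2$, conservation of energy gives $|\dot w|\ge v/3$. This proves the tail bound. The moments in $\tau$ therefore converge to those of $\frac14\operatorname{sech}^2(\tau/2)$, whose variance is $\pi^2/3$. ∎

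### 2.2 Resonances

Along solutions of (4),

$$\dot H_i=\varepsilon e^{-2Y_i}\left[\tfrac23U_i^4+(Y_i-U_i^2)(b+\mu+2bY_i)-2g_iU_i(U_i-U_j)\right].\tag{5}$$

On an unperturbed orbit, $\frac{d}{dt}e^{-2Y}=2Ue^{-2Y}$ and $Y=\dot U+U^2$. Integration by parts then gives

$$\oint e^{-2Y}\dot U\,dt=-2I_2,\qquad \oint e^{-2Y}Y\dot U\,dt=I_2-\tfrac23I_4.$$

So the first two terms of (5) contribute $2\varepsilon I_2(\kappa R-\mu)$ per turn. Integration by parts turns the coupling term into $\frac12\varepsilon g_ie^{-2Y_i}(e^{w_i}-e^{w_j})$.

Suppose that the two unperturbed motions have a common period. To first order, the mean of $\dot E_i$ is then $\varepsilon\Gamma_i$, where

$$\Gamma_i=Z_i\,(\mu-\kappa R_i+g_ik_i),\qquad k_i=\frac{\langle e^{w_j-w_i}\rangle-1}{Z_i}.\tag{6}$$

Here $Z_i=Z(E_i)$, and similarly for the other functions. If cell $j$ is at rest, then $k_i=1$.

Cell $i$ contributes $2\dot Y_i+\varepsilon(\mu+g_i+2bY_i-U_i^2)$ to the divergence of (4). Since $\langle Y\rangle=S$ at $\varepsilon=0$, the mean of this contribution over a periodic orbit is, to first order,

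$$\varepsilon(\mu+g_i-3\kappa S_i).\tag{7}$$

Fix $p/q\in(0,1)$. We parametrize the corresponding resonance by $d>2\pi/p$, where

$$T(E_1)=qd,\qquad T(E_2)=pd.$$

Let $s$ be the time from a top of cell 2 to a bottom of cell 1. The functions $k_i(s,d)$ are analytic and have period $d$ in $s$.

**Lemma 2.** *As $d\to\infty$, we have $k_1/d\to G$ and $k_2=O(d)$ in $C^1[2,3]$. Moreover $k_1-k_2\ge C^{-1}d^{-1}$ on $[2,3]$.*

*Proof.* By Lemma 1(b,c), $e^{-w}/(TZ)=G+O(e^{-E/3})$ in $C^1$ on a period centred at the bottom. Since $p$ and $q$ are coprime, the time differences between $p$ consecutive bottoms of cell 1 and all tops of cell 2 run once through $s+d\mathbb Z$. By Lemma 1(d), only the difference $s$ contributes more than $O(e^{-d})$. Thus

$$k_1=d\,(G*\varrho_2)(s)+O(e^{-d})\quad\text{in }C^1[2,3].$$

For $k_2$ the differences run through $-s+\frac12(p-q)d+d\mathbb Z$. If $q-p$ is odd, then $k_2=O(e^{-d})$ in $C^1$, and the claims follow.

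If $q-p$ is even, then $k_2=d\,(G*\varrho_1)(s)+O(e^{-d})$ in $C^1$. Taylor's formula and Lemma 1(d) give

$$k_1-k_2\sim\frac{2\pi^2}{3d}\,(p^{-2}-q^{-2})\,G''(s),$$

and $G''>0$ on $[2,3]$. ∎

## 3 Analytical results

In Sections 3.1 and 3.2 the coupling is unidirectional, and we place the master on an attracting cycle. The master does not feel the slave, so a compact set that is stable for the resulting forced system is also stable in $\mathbb R^4$.

### 3.1 Arnold tongues and the Stern–Brocot tree

The rotation number below counts turns of the slave per turn of the master.

**Theorem 1.** *There are a countable set $\mathcal C$ and a nonincreasing function $\rho:(\sqrt b,\infty)\to[0,1)$, with $\rho(c)\to0$ as $c\to\infty$, that have the following properties. To each $p/q\in(\rho(c),1)$ corresponds a coupling $\gamma_{p/q}>0$, strictly decreasing in $p/q$.*

*(a) For $(\gamma,a)$ near $(\gamma_{p/q},a_H)$ with $a<a_H$, the network has an attracting invariant two-torus. Its rotation number equals $p/q$ exactly on a set $\gamma^-(a)\le\gamma\le\gamma^+(a)$, and $\gamma^\pm(a)\to\gamma_{p/q}$ as $a\to a_H$.*

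*(b) If $c\notin\mathcal C$, there are an integer $m\ge1$ and a constant $C>0$ such that*

$$\gamma^+(a)-\gamma^-(a)\sim C(a_H-a)^{m/2}.$$

*For $a$ close to $a_H$ and all but finitely many $\gamma\in[\gamma^-(a),\gamma^+(a)]$, the torus carries a stable periodic orbit of type $p/q$.*

Between the tongues of two Farey neighbours $p/q$ and $p'/q'$, the one with the fewest maxima is therefore that of $(p+p')/(q+q')$, and this holds at every level. For example, the fractions $1/7,\dots,1/2$ generate the denominators $13,11,9,7,5$ and then $20,19,17,16,\dots$, which are the numbers listed in [4].

*Proof. Step 1: the unforced cycles.* Set $a=a_H$ and put the master at rest. Let $\beta=\varepsilon b$ and $\omega^2=1-\beta^2$. Eliminating $y_1$, we find that $v=c(x_1-x_*)$ satisfies

$$\Lambda(\partial_t)v-\gamma v+x_*v^2+\tfrac\varepsilon3v^3=0,\qquad \Lambda(z)=\frac{z^2+\omega^2}{z+\beta}.$$

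Consider a small cycle with first harmonic $Ae^{i\Omega t}+\text{c.c.}$, where $A>0$. To leading order, its zeroth and second Fourier coefficients are

$$v_0=-\frac{2x_*\beta A^2}{\omega^2},\qquad v_2=\frac{x_*(\beta+2i\omega)A^2}{3\omega^2}.$$

The first harmonic gives $\Lambda(i\Omega)-\gamma+\varepsilon A^2+2x_*(v_0+v_2)=O(A^4)$. To first order, $\Lambda(i\Omega)=-2\omega(\Omega-\omega)(\beta-i\omega)$. Separating real and imaginary parts, we obtain

$$\Omega=\omega-\frac{2x_*^2}{3\omega^3}A^2+O(A^4),\qquad g=\frac{1-2b+\beta^2}{\omega^2}A^2+O(A^4).\tag{8}$$

Thus the bifurcation is supercritical, and the frequency falls with the amplitude.

To make this uniform down to $\varepsilon=0$, let $r_1$ be the height above the equilibrium on the vertical half-line in the $(U,Y)$ plane. The displacement after one turn is analytic and vanishes when $r_1=0$ or $\varepsilon=0$. It therefore equals $\varepsilon r_1Q(r_1,g,\varepsilon)$ with $Q$ analytic, and $Q_g>0$ at $r_1=g=0$.

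Fix $\varepsilon_1<b^{-1/2}$. By (8) and compactness, there is $\rho_1<1$ with the following property for all $\varepsilon\in[0,\varepsilon_1]$:

> The branch $Q=0$ continues analytically from the Hopf point until $\Omega/\omega=\rho_1$. Along it, for $r_1>0$, we have $Q_g>0>Q_{r_1}$ and $d\Omega/dr_1<0$.

At $\varepsilon=0$, equation (6) identifies the whole branch as $g=\kappa R(E)$, $\Omega=2\pi/T(E)$. By Lemma 1 and the implicit function theorem, any $\rho_1>0$ has the property if $\varepsilon_1$ is small enough.

Define $\rho(c)$ as the infimum of the admissible $\rho_1$ for $\varepsilon_1=1/c$. Define $\gamma_{p/q}$ by $\Omega/\omega=p/q$.

The same argument applies to the master, with $\mu$ in place of $g$. Its Hopf point is the same vector field, so its bifurcation is supercritical too. We obtain cycles of height $r$ and period $P(r,\varepsilon)$ at $\mu=\mu(r,\varepsilon)$, all analytic in $(r,\varepsilon)$. For $\varepsilon>0$ they are attracting, and $a_H-a$ is asymptotic to a positive multiple of $r^2$. Let $\theta\in\mathbb R/\mathbb Z$ be the master's phase, measured from its section, with $\dot\theta=1/P$.

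*Step 2: the torus and its tongue.* For $\varepsilon>0$ and $r=0$, the product of the slave's cycle with the $\theta$-circle is a normally hyperbolic attracting torus. It persists for small $r$ and contains every complete orbit that stays near it [19].

Start the slave at height $r_1$ and phase $\theta$. Let $\bar r_1$ and $t_p$ be its height and the elapsed time after $p$ turns. The orbit closes with rotation number $p/q$ exactly when

$$(\bar r_1-r_1)/\varepsilon=0,\qquad t_p=qP(r,\varepsilon).\tag{9}$$

These equations are analytic, also at $\varepsilon=0$. At $r=0$ their Jacobian in $(r_1,g)$ is invertible, because $Q=0$ is a regular curve along which the period has nonzero derivative. They therefore determine $r_1$ and

$$g=N(\theta,r,\varepsilon)=\sum_{l\ge0}N_l(\theta,\varepsilon)r^l$$

for small $r$ and all $\varepsilon\in[0,1/c]$. The term $N_0$ does not depend on $\theta$. This proves (a), with $\gamma^-=\varepsilon\min_\theta N$ and $\gamma^+=\varepsilon\max_\theta N$.

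*Step 3: the tongue is open.* At $\varepsilon=0$, equation (6) gives $N=\kappa(R_1-R_2)/k_1$. By Lemma 2, $\partial_sk_1$ is not identically zero for large $d$. By analyticity, it cannot vanish identically on any interval of $d$, including those that correspond to small $r$.

Hence there is a least $m\ge1$ for which $\partial_\theta N_m$ is not identically zero in $(\theta,\varepsilon)$. By analyticity in $\varepsilon$, the function $N_m(\cdot,\varepsilon)$ is constant only for isolated values of $\varepsilon$. Let $\mathcal C$ collect the corresponding values of $c$ over all $p/q$. For $c\notin\mathcal C$,

$$\max N-\min N\sim(\max N_m-\min N_m)\,r^m,$$

which is the stated width.

The nonconstant analytic function $N(\cdot,r,\varepsilon)$ has finitely many critical values. At any other value in its range, the solutions of (9) are nondegenerate in $(r_1,\theta)$. The periodic orbits on the torus are then hyperbolic, and they alternately attract and repel within it.

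Finally, an unforced cycle solves an autonomous scalar second-order equation, so its voltage has one maximum and one minimum per turn, both nondegenerate. This count persists for small $r$, and the orbits have type $p/q$. ∎

### 3.2 Saddle-node curves, chaos and multistability

By a *strange attractor* we mean a compact stable invariant set that carries an ergodic Sinai–Ruelle–Bowen (SRB) measure with Lyapunov exponents of signs $(+,0,-,-)$. Such a measure describes the statistics of a set of initial conditions of positive volume in $\mathbb R^4$ [20].

Fix any $\mu_0\in(0,\mu_*)$, and let $a_0$ be the corresponding value of $a$ in (3). Let $P_0=T(E)$, where $\kappa R(E)=\mu_0$. For small $\varepsilon$, the master's branch from Step 1 extends over an interval $0\le r\le r_0$ with $\mu(r_0,\varepsilon)=\mu_0$.

Let $w_2$ be the unperturbed orbit of height $r$, with its top at time zero, and put

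$$B(\psi)=\int_{\mathbb R}G(t)\,e^{w_2(P(r,0)\psi+t)}\,dt>0.$$

**Theorem 2.** *Let $c$ be sufficiently large, and let $n$ be any integer with $9\log c\le n^2P_0^2\le9.5\log c$.*

*(a) There are two smooth saddle-node curves $\gamma_n^-(a)<\gamma_n^+(a)$, $a_0\le a<a_H$, of orbits of type $1/n$. They meet at $a=a_H$, and near that point they bound an Arnold tongue on an attracting torus. Uniformly as $c\to\infty$,*

$$c\gamma_n^-=\frac{\mu_*-\mu}{\max B}+o(1),\qquad c\gamma_n^+=\frac{\mu_*-\mu}{\min B}+o(1).$$

*(b) Set $a=a_0$. Between the curves, within $o(1/c)$ of each, there is an open interval $J$ of couplings with two properties:*

- *For a residual set of $\gamma\in J$, the network has infinitely many stable periodic orbits.*
- *For every $M$, each subinterval of $J$ contains a set of $\gamma$ of positive Lebesgue measure for which a strange attractor coexists with at least $M$ stable periodic orbits.*

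We first compute the return map, and then find a homoclinic tangency in its scaling limit.

Put $\ell=\log c$, and let $g$ range over a fixed compact interval. We write $f=O_*(\varepsilon^\alpha)$ if $f$ and each of its partial derivatives in the phase variables and in $(r,g)$ is $O(\varepsilon^{\alpha'})$ for every $\alpha'<\alpha$. On the section $\{U_1=0,\ Y_1>0\}$ we use the coordinates

$$E=E_1,\qquad \psi=\theta+\frac{T(E)}{2P},$$

with $\psi$ lifted to $\mathbb R$.

**Lemma 3.** *Fix $0<\nu\le1$. For small $\varepsilon$ and $E,\bar E\in[\nu\ell,2\ell]$, the return map $(E,\psi)\mapsto(\bar E,\bar\psi)$ is given by*

$$\begin{aligned}\bar\psi&=\psi+T(\bar E)/P+O_*(\varepsilon),\\ e^{-\bar E}-e^{-E}&=\varepsilon K\,[\mu_*-\mu-gB(\psi)]+O_*(\varepsilon^{1+\nu/2}),\end{aligned}\tag{10}$$

*where the remainders are functions of $(E,\bar E,\psi,r,g)$. At a fixed point, the product of the two multipliers is*

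$$\exp\left\{\varepsilon T(E)\,[\mu+g-3\kappa S(E)+o(1)]\right\}.\tag{11}$$

*This product is less than one and tends to one as $\varepsilon\to0$.*

*Proof.* We integrate forward from the first top and backward from the second, and match at the bottom.

The forward unperturbed arc lasts a time $O(\sqrt\ell)$, has size $O(\ell)$, and lies in $U\ge0$. Extend it by one unit of time. The symmetric part of the unperturbed Jacobian is $\operatorname{diag}(-2U,0)$. So in a tube of radius $1/\ell$ about the arc, the positive part of the largest eigenvalue of the symmetrized perturbed Jacobian has bounded time integral.

By Gronwall's inequality, the perturbed solution stays within $O(\varepsilon\ell^C)$ of the arc, and the propagator of its variational equation is bounded. Every higher derivative in $(E,\theta,r,g,\varepsilon)$ solves that linear equation with a source that is polynomial in lower derivatives, with coefficients bounded by powers of $\ell$. By induction, each derivative is bounded by a power of $\ell$. These bounds hold for all values of the perturbation parameter between $0$ and $\varepsilon$.

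The solution can cross $U=0$ from right to left only where $Y\le O(\varepsilon)$. In the tube this happens only near the bottom, where $\dot U=-\frac12+o(1)$. The crossing time and the crossing point therefore obey the same bounds. Taylor's formula in $\varepsilon$ shows that the arrival phase is $\psi+O_*(\varepsilon)$. It also shows that the change of $H$ is the integral of (5) along the unperturbed arc, up to $O_*(\varepsilon^2)$.

By Lemma 1(c), replacing the arc by the half-parabola $(-t/2,\ t^2/4-1/2)$, $t\le0$, changes the coefficient of $\varepsilon$ by $O(\ell^C\varepsilon^{\nu/2})$. All derivatives of this error are bounded by powers of $\ell$. The interpolation inequality $\|f\|_{C^j}\le C\|f\|_{C^0}^{1-j/k}\|f\|_{C^k}^{j/k}$, with $k$ large, shows that the error is $O_*(\varepsilon^{\nu/2})$.

The backward passage is treated in the same way, since $(t,U)\mapsto(-t,-U)$ preserves the unperturbed system. Its arrival phase is $\bar\psi-T(\bar E)/P+O_*(\varepsilon)$.

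Near the bottom, $H$ is a coordinate on $U=0$, so the two passages join exactly when their phases and their values of $H$ agree. On the full parabola, $e^{-2Y}=KG(t)$ and $\dot U=-\frac12$. The integrations by parts following (5) therefore give the total change $\frac12\varepsilon K(\mu_*-\mu-gB)$. This proves (10).

Liouville's formula and (7), with the same error bounds, give (11). The last assertion follows from $S\sim E/6$ and $\varepsilon\ell^{3/2}\to0$. ∎

The scaling limit will be the area-preserving Hénon family

$$\bar\eta=\eta+\lambda-\xi^2,\qquad \bar\xi=\xi+\bar\eta.\tag{12}$$

Its homoclinic tangencies are well known [21,22]. We include a short verification of the nondegeneracy that we need.

**Lemma 4.** *For some $\lambda\in(25/4,9)$, the saddle $(-\sqrt\lambda,0)$ of (12) has a quadratic homoclinic tangency that unfolds with nonzero speed. The multipliers of the saddle are positive.*

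*Proof.* Put $\sigma=2+2\sqrt\lambda\in[7,8]$ and $\xi=-\sqrt\lambda+\sigma X$. Orbits satisfy

$$X_{k+1}+X_{k-1}=\sigma X_k(1-X_k).$$

The saddle is $X=0$, with trace $\sigma$ and determinant one.

Let $f$ be the inverse of $X\mapsto\sigma X(1-X)$ on $[0,\frac14]$. It is defined on $[0,\frac54]$, and $0<f'\le\frac27$. For $z_0=X\in[0,1]$, the equations $z_j=f(z_{j-1}+z_{j+1})$, $j\ge1$, have a unique solution in $[0,\frac14]^{\mathbb N}$ by contraction. It is smooth in $(X,\sigma)$ and tends to zero as $j\to\infty$.

Put $\varphi(X)=z_1$. Then $(\varphi(X),X)$ lies on the unstable manifold, $\varphi(0)=0$, $|\varphi'|\le\frac23$, and

$$X+\varphi\circ\varphi=\sigma\varphi(1-\varphi).$$

Differentiating gives

$$\varphi'=\frac1{\sigma(1-2\varphi)-\varphi'\circ\varphi},\quad \varphi''=\varphi'^3(2\sigma+\varphi''\circ\varphi),\quad \varphi_\sigma=\varphi'\,[\varphi_\sigma\circ\varphi-\varphi(1-\varphi)].$$

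Two uses of the first identity give $0<\varphi'\le\frac13$. The other two then give $|\varphi''|<1$ and $|\varphi_\sigma|\le\frac3{32}$. Also $\sigma\varphi(1-\varphi)\le\frac{13}{12}$, so $\varphi\le\frac15$.

The next iterate of this arc is $(X_{-1},X_0)=(X,\frac12+\chi)$, where $\chi=\sigma X(1-X)-\varphi-\frac12$. On $\frac78\le X\le1$,

$$\chi(\tfrac78)>\tfrac1{16},\quad \chi(1)<0,\quad \chi_X<-5,\quad |\chi_{XX}|<17,\quad |\chi_\sigma|\le\tfrac{13}{64}.$$

The reversal $X_k\mapsto X_{-k}$ exchanges the stable and unstable manifolds. It fixes $X_0$ and changes the sign of $F=X_{-1}-X_1$. On our arc,

$$F=2X-\sigma/4+\sigma\chi^2.$$

The two manifolds therefore contain the graphs of $F$ and $-F$ over $X_0$.

We have $F_X<0$ at $X=\frac78$ and $F_X>0$ at $X=1$, so $F$ has an interior minimum. For $\sigma=7$ this minimum is positive. For $\sigma=8$ it is negative, as one sees at the zero of $\chi$. It therefore vanishes for some $\sigma\in(7,8)$.

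At the minimum, $0<\sigma\chi=1/|\chi_X|<\frac15$. Hence

$$F_{XX}>2\sigma\left(25-\tfrac{17}{35}\right)>0,\qquad F_\sigma<-\tfrac14+\tfrac1{35^2}+\tfrac25\cdot\tfrac{13}{64}<0.\qquad∎$$

We use two published results. Consider a $C^\infty$ family of surface diffeomorphisms that unfolds, with nonzero speed, a quadratic homoclinic tangency of a saddle. Assume that its multipliers satisfy $0<\lambda_s<1<\lambda_u$ and $\lambda_s\lambda_u<1$.

**(N)** Arbitrarily near the tangency there is an open parameter interval in which such tangencies of the same saddle are dense, and in which a residual set of parameters has infinitely many hyperbolic sinks (Newhouse [23]; for the parametric form see [24–26]).

**(WY)** Suppose also that the multipliers satisfy Sternberg's conditions $\lambda_s^i\lambda_u^j\ne1$ for $i,j\ge0$ with $0<i+j\le k_0$, where the required order $k_0$ is locally bounded. Then, arbitrarily near the tangency, a set of parameters of positive measure has an attractor carrying an ergodic SRB measure with one positive and one negative exponent (Wang and Young [27], Theorem 9 of the arXiv version, building on [28]).

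*Proof of Theorem 2. Step 1: the shape of $B$.* In this step $P=P(r,0)$, and we use the variable $s=P\psi$. Let $G_P$ be the $P$-periodization of $G$. It is even, and $G_P'<0$ on $(0,P/2)$ by Jacobi's product formula. For $r>0$, the function $e^{w_2}$ has the same two properties. Therefore

$$\frac{dB}{ds}=\int_0^{P/2}[G_P(s-t)-G_P(s+t)]\,(e^{w_2})'(t)\,dt<0\qquad(0<s<P/2).$$

Differentiating this formula gives a negative second derivative at $s=0$ and a positive one at $s=P/2$. So $B$ has exactly two critical points, $\psi=0$ and $\psi=\frac12$, and both are nondegenerate. As $r\to0$,

$$B=1+2e^{-1/2}r\cos2\pi\psi+O(r^2).$$

*Step 2: the saddle-node curves.* Define $E_n$ by $T(E_n)=nP$. By Lemma 1(a), $E_n\sim n^2P^2/8$. Thus Lemma 3 applies for all $r\in[0,r_0]$, with $\nu=(2\pi/P_0)^2$.

Set $\bar E=E$ and $\bar\psi=\psi+n$ in (10). Since $T'$ has order $\ell^{-1/2}$, these equations have the unique solution

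$$E=E_n+O_*(\varepsilon),\qquad g=\tilde N(\psi,r)=\frac{\mu_*-\mu}{B(\psi)}+O_*(\varepsilon^{\nu/2}).$$

The corresponding orbits are $O_*(\varepsilon)$-close to unperturbed ones and have type $1/n$.

At $r=0$ the slave is autonomous, so $\partial_\psi\tilde N=0$ there. We may therefore divide $\partial_\psi\tilde N$ by $r$ without losing the error estimate. By Step 1, $\tilde N(\cdot,r)$ has exactly two critical points for every $r\in(0,r_0]$, and both are nondegenerate.

These are quadratic folds of the curve of fixed points. By (11), the second multiplier at each fold lies in $(0,1)$, so they are saddle-nodes. At $r=0$, equation (11) shows that the slave's cycle is hyperbolic and attracting. It gives an attracting torus for small $r$, as in Theorem 1. This proves (a).

*Step 3: the Hénon limit.* The rescaling below follows the usual one at a homoclinic tangency [25]. Take $r=r_0$ and $\psi_0\in\{0,\frac12\}$, and put

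$$g_0=\frac{\mu_*-\mu_0}{B(\psi_0)},\qquad \tau=\frac{T'(E_n)}P,\qquad \delta=-\frac{2e^{-E_n}}{\varepsilon K\tau g_0B''(\psi_0)}.$$

The choice of $n$ gives $\frac98-o(1)\le E_n/\ell\le\frac{19}{16}+o(1)$. Hence $\varepsilon^{1/5}\le|\delta|\le\varepsilon^{1/9}$, and Lemma 3 applies with $\nu=1$. Substitute

$$\psi=\psi_0+\delta\xi\pmod 1,\qquad E=E_n+\frac\delta\tau\eta,\qquad g=g_0\left(1-\frac{\lambda\delta^2B''(\psi_0)}{2B(\psi_0)}\right).$$

Divide the first equation of (10) by $\delta$, and the second by $\frac12\varepsilon Kg_0B''(\psi_0)\delta^2$. The leading terms are exactly (12). The Taylor remainders are $O_*(\varepsilon^{1/9})$, and the two remainders in (10) become $O_*(\varepsilon^{4/5})$ and $O_*(\varepsilon^{1/10})$. The return maps therefore converge to (12) in every $C^k$ norm on compact sets of $(\xi,\eta,\lambda)$.

*Step 4: the attractors.* A quadratic tangency that unfolds with nonzero speed persists under such perturbations. By Lemma 4, the return map has one for every large $c$, at $g=g_0+O(\delta^2)$. Its saddle is a hyperbolic orbit of the family in Step 2, so this value lies strictly between the two saddle-node curves.

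By (11), $\lambda_s\lambda_u<1$ and $\lambda_s\lambda_u\to1$, while $\lambda_u$ stays in a compact subset of $(1,\infty)$. Thus $\lambda_s^i\lambda_u^j<1$ when $i=j>0$. When $i\ne j$ and $i+j\le k_0$, it is close to $\lambda_u^{j-i}\ne1$. So Sternberg's conditions hold for all nearby couplings.

Result (N) now gives the interval $J$ and the first assertion of (b). The couplings with at least $M$ hyperbolic sinks form an open dense subset of $J$. In any subinterval, choose a tangency value in this subset and apply (WY) there. Passing to the flow in $\mathbb R^4$ adds a zero exponent and the master's negative Floquet exponent. This proves the second assertion. ∎

### 3.3 Bidirectional coupling

The network is now symmetric under exchange of the cells. Nevertheless, the cells can lock at different frequencies.

**Theorem 3.** *For every $p/q\in(0,1)$ there are $\mu\in(0,\mu_*)$ and $g>0$ with the following property. For all sufficiently large $c$, the bidirectional network with parameters (3) has a hyperbolic stable periodic orbit of type $p/q$. This orbit persists on an open set of $(a,b,c,\gamma)$, and it coexists with its mirror image of type $q/p$.*

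*Proof. Step 1: choice of parameters.* Put $\hat\mu=\mu_*-\mu$, so that (6) reads $\Gamma_i=Z_i(D_i-\hat\mu+gk_i)$. For $s\in[2,3]$ and large $d$, both drifts vanish when

$$g=\frac{D_2-D_1}{k_1-k_2}>0,\qquad \hat\mu=D_1+gk_1>0.\tag{13}$$

Lemma 1 gives $\log D_i=-E_i+O(\log d)$ and $E_1-E_2\sim(q^2-p^2)d^2/8$. With Lemma 2, it follows that $g$ and $\hat\mu$ tend to zero and

$$\log g=-E_2+O(\log d),\qquad \hat\mu/g=k_1+O(e^{-d})\quad\text{in }C^1[2,3].$$

We have $G'<0$ on $[2,3]$ and $G(2)>3G(3)$. So, for large $d_0$, the level set $\hat\mu/g=3d_0G(3)$ is a smooth curve $s=s(d)$ over $d_0\le d\le2d_0$. Parametrize it by $u=E_2$, which covers an interval of length comparable to $d_0^2$. By the mean value theorem, at some point of the curve

$$\frac{d\log g}{du}=-1+o(1).$$

Here and in the rest of the proof, $o(1)$ refers to $d_0\to\infty$.

Fix the parameters at their values $(\hat\mu_0,g_0)$ at this point. With these parameters, the drifts along the curve are $\Gamma_i=Z_iD_i\,(1-g_0/g(u))$. By Lemma 1(b), at the chosen point

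$$\Gamma_i=0,\qquad \frac{d\Gamma_i}{du}=-3\kappa S_i\,(1+o(1)).\tag{14}$$

*Step 2: the periodic orbit.* Take the section at the top of cell 2, and consider the map given by $q$ returns. As coordinates use $u$, the detuning $\Delta=pT(E_1)-qT(E_2)$, and the unperturbed time $s$ until cell 1 reaches its bottom. The map is

$$\bar u=u+\varepsilon\Phi+O(\varepsilon^2),\qquad \bar\Delta=\Delta+\varepsilon\Psi+O(\varepsilon^2),\qquad \bar s=s+\Delta+O(\varepsilon).$$

On $\Delta=0$, with $\mathcal T=pqd$,

$$\Phi=\mathcal T\,\Gamma_2,\qquad \Psi=\mathcal T\,[pT'(E_1)\Gamma_1-qT'(E_2)\Gamma_2].$$

Now $\partial_s\Gamma_i=g_0Z_i\,\partial_sk_i$, and $Z_2/Z_1$ is exponentially small in $d^2$. Lemma 2 therefore gives $\Psi_s<0$ and $\Phi_s/\Psi_s=O(e^{-d})$.

The number $\zeta=\Phi_u-\Phi_s\Psi_u/\Psi_s$ does not change if the $u$-derivatives are taken along the curve of Step 1. By (14),

$$\zeta=-3\kappa\mathcal TS_2\,(1+o(1))<0.$$

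Fix a large $d_0$ and let $\varepsilon\to0$. The equations $\Phi=\Psi=\Delta=0$ have Jacobian $\pm\zeta\Psi_s\ne0$, so the map has a fixed point near the chosen point. The corresponding orbit has type $p/q$.

*Step 3: stability.* Write the multipliers as $1+z$. Their characteristic equation is

$$z^3+O(\varepsilon)z^2-\left(\varepsilon\Psi_s+O(\varepsilon^2)\right)z+\varepsilon^2\zeta\Psi_s+O(\varepsilon^3)=0.$$

One multiplier is $1+\varepsilon\zeta+O(\varepsilon^2)$, which lies in $(0,1)$. The other two form the complex pair $1\pm i\sqrt{\varepsilon|\Psi_s|}+O(\varepsilon)$.

By (7), the logarithm of the product of all three multipliers is

$$\varepsilon\mathcal T\,[2(\mu+g)-3\kappa(S_1+S_2)]+O(\varepsilon^2).$$

The quantity $\mu+g$ stays bounded, while $S_1>S_2\to\infty$ as $d_0\to\infty$. So the squared modulus of the complex pair is

$$1-3\kappa\varepsilon\mathcal TS_1\,(1+o(1))+O(\varepsilon^2)<1.$$

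The orbit is therefore hyperbolic and stable, and it persists under small changes of the parameters. Exchanging the cells gives the mirror orbit. ∎

## 4 Conclusions

For unidirectional coupling, the three levels of tongues computed in [4] have the ordering of a tree that we have shown to continue indefinitely. For large $c$, the saddle-node boundaries of primary tongues lead from the Neimark–Sacker line to parameters with strange attractors, and there is no finite bound on the number of coexisting attractors. For bidirectional coupling, every locking ratio still occurs. The construction uses very weak coupling close to the canard value $\mu_*$, which is compatible with the absence of such regions from the diagrams of [4].

The results cover the value $b=0.4$ used in [4], but they do not certify individual points of those diagrams. Theorem 1 applies to all $c>\sqrt b$ outside a countable set that we have not located, and we have no explicit bound on $\rho(c)$. Theorems 2 and 3 require large $c$, with no explicit threshold. Theorem 3 gives stable locked orbits and makes no claim about invariant tori in the bidirectional network.
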